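\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\rev}{\overleftarrow}

\begin{document}

\title{On finding powers of tight Hamilton cycles in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge2$, $r\ge3$ and $D=\binom{k+r-2}{k-1}$. For any $\alpha=\alpha(n)\ge0$, let $\Lambda$ be the smaller of $\log n/\log\log n$ and $1/(\alpha\log n)$. We give a polynomial-time algorithm that finds the $r^{th}$ power of a tight Hamilton cycle in the union of $G^{(k)}(n,p)$ and any $k$-uniform hypergraph of minimum codegree $\alpha n$, provided that $np^D\ge C\Lambda n^{-c\alpha}$. For $1\le np^D\le c\Lambda$ we exhibit a host for which the solutions have an overlap gap. This rules out stable algorithms, low-degree polynomials and completion by sprinkling, although the cycle exists as soon as $np^D$ is large. The gap between existence and these methods has order $\log n/\log\log n$ in the purely random model, and it closes exactly when the minimum codegree reaches order $n/\log n$. For $r=2$ the same holds when $\alpha\ge\log\log n/\log^2n$, and $np^D\ge C(\log n/\log\log n)^2$ always suffices. The case $\alpha=0$ answers a question of Nenadov and \v{S}kori\'c on powers of cycles.
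\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem~\cite{Dirac} guarantees a Hamilton cycle in every graph on $n\ge3$ vertices with minimum degree at least $n/2$, while Karp~\cite{Karp} showed that deciding Hamiltonicity is NP-complete. In random graphs there is no gap between existence and search: the polynomial-time algorithm of Bollob\'as, Fenner and Frieze~\cite{BFF} finds a Hamilton cycle essentially whenever there is one. We study the same question for powers of cycles, where the answer is different.

A \emph{$k$-graph} is a $k$-uniform hypergraph. A \emph{neighbour} of a $(k-1)$-set is a vertex that completes it to an edge, and the \emph{minimum codegree} $\delta_{k-1}(H)$ is the least number of neighbours of a $(k-1)$-set. The random $k$-graph $G^{(k)}(n,p)$ contains each $k$-subset of $[n]$ independently with probability $p$. An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$.

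\subsection{Powers of tight cycles}
The \emph{$r^{th}$ power of a tight Hamilton cycle} is obtained by ordering the vertices cyclically and placing a complete $k$-graph on every $k+r-1$ consecutive vertices. It has $Dn$ edges, where
\[
D=\binom{k+r-2}{k-1}.
\]
For $r\ge2$ its threshold in $G^{(k)}(n,p)$ is $n^{-1/D}$. For graphs this is due to Riordan~\cite{Riordan} when $r\ge3$ and to Kahn, Narayanan and Park~\cite{KNP} when $r=2$. For $k\ge3$ it is due to Parczyk and Person~\cite{PP}; see also Chang, Han and Sun~\cite{CHS}. These proofs rest on second moment or fragmentation arguments and give no efficient way to find the cycle.

\subsection{Algorithms}
Dudek and Frieze~\cite{DF} asked for algorithms that find Hamilton cycles in random hypergraphs; see also~\cite[Problem 65]{Frieze}. For tight cycles ($r=1$), Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP} gave one for $p\ge n^{-1+\varepsilon}$, and Allen, Koch, Parczyk and Person~\cite{AKPP} reached $p\ge C\log^3n/n$. For powers of cycles in graphs, the argument of K\"uhn and Osthus~\cite{KO} runs in polynomial time for $p\ge n^{-1/r+\varepsilon}$. Nenadov and \v{S}kori\'c~\cite{NS} reached $np^r\ge C\log^8n$ in quasi-polynomial time and raised the following question.

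\begin{question}[\cite{NS}]\label{q}
Can the $r^{th}$ power of a Hamilton cycle be found in $G(n,p)$ in polynomial time for this range of $p$, or for a better one?
\end{question}

\subsection{Randomly perturbed $k$-graphs}
In the model of Bohman, Frieze and Martin~\cite{BFM}, random edges are added to a deterministic \emph{host} $H$. Chang, Han and Thoma~\cite{CHT} proved that for $k\ge3$, $r\ge2$ and fixed $\alpha>0$ there is $\varepsilon>0$ such that $H\cup G^{(k)}(n,p)$ a.a.s.\ contains the $r^{th}$ power of a tight Hamilton cycle whenever $\delta_{k-1}(H)\ge\alpha n$ and $p\ge n^{-1/D-\varepsilon}$. This answered a question of Bedenknecht, Han, Kohayakawa and Mota~\cite{BHKM}. The case $k=2$ is due to B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}.

The proof in~\cite{CHT} assembles the cycle from small pieces. So a dense host does more than lower the threshold: it also makes the cycle accessible to greedy methods. We determine how much of a host is needed for this. Hosts of sublinear degree have been studied for ordinary Hamilton cycles (see e.g.~\cite{MY}), and we allow any $\alpha=\alpha(n)$. Put
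\[
L=\frac{\log n}{\log\log n},\qquad \Lambda=\min\Big\{L,\ \frac1{\alpha\log n}\Big\},
\]
so that $\Lambda=L$ when $\alpha=0$.

\begin{theorem}[Main result]\label{main}
For $k\ge2$ and $r\ge3$ there are $c,C>0$ and a randomized polynomial-time algorithm with the following property. Let $\alpha=\alpha(n)\in[0,1]$, let $H$ be a $k$-graph on $[n]$ with $\delta_{k-1}(H)\ge\alpha n$, and suppose that
\[
np^D\ge C\Lambda n^{-c\alpha}.
\]
Given $\alpha$, $p$, $H$ and $G=G^{(k)}(n,p)$, the algorithm a.a.s.\ finds the $r^{th}$ power of a tight Hamilton cycle in $H\cup G$. The same holds for $r=2$ with $L^2$ in place of $L$ in the definition of $\Lambda$.
\end{theorem}

For $\alpha=0$ this answers Question~\ref{q} for every $r\ge2$, and in every uniformity. For fixed $\alpha$ it gives the theorem of~\cite{CHT} with $\varepsilon$ linear in $\alpha$, which is the best order possible.

Indeed, as in~\cite{CHT}, let $H_\alpha$ consist of all $k$-sets that meet a fixed set $A$ of $\lceil\alpha n\rceil$ vertices. Call an $r^{th}$ power of a tight Hamilton cycle in $H_\alpha\cup G$ a \emph{solution for $G$}. A solution has at most $kD|A|$ edges in $H_\alpha$, so the expected number of solutions is at most $n!\,p^{D(n-k|A|)}$. This tends to $0$ if $\alpha\le1/(3k)$ and $np^D\le n^{-2k\alpha}$.

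When $\alpha=o(1/\log n)$, the factor $\Lambda$ in Theorem~\ref{main} is not needed for existence. Our second theorem shows that three broad families of methods do need it.

\begin{theorem}\label{barrier}
For $k,r\ge2$ and $M\ge D$ there is $c>0$ such that the following holds. Suppose that $1\le np^D\le c\Lambda$, and let $G=G^{(k)}(n,p)$ and $\ell=\lfloor2^{-D-3}p^{-D}\rfloor$.
\begin{enumerate}
\item \emph{(Stable algorithms.)} Obtain $G'$ from $G$ by resampling each $k$-set independently with probability $\log^2n/n$. For every map $\cA$, the probability that $\cA(G)$ is a solution for $G$, that $\cA(G')$ is a solution for $G'$, and that $|\cA(G)\setminus\cA(G')|\le\ell$, is $o(1)$.
\item \emph{(Low-degree polynomials.)} Let $f$ be a vector, indexed by the $k$-sets, of polynomials of degree at most $n/\log^3n$ in the edge indicators of $G$, with $\mathbb E\|f(G)\|_2^2\le Mn$. Then a.a.s.\ no solution $\cC$ for $G$ satisfies $\|f(G)-\mathbf 1_{\cC}\|_2^2\le\ell/8$.
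\item \emph{(Sprinkling.)} A.a.s.\ every set $\cU\subseteq H_\alpha\cup G$ of at most $Mn$ edges has the following property. For an independent copy $G'$ of $G$, the probability that some solution for $\cU\cup G'$ has between $\ell$ and $2\ell$ edges outside $\cU$ is at most $e^{-\ell/(5D)}$.
\end{enumerate}
\end{theorem}

In (i) the resampling destroys only about $D\log^2n$ edges of a given solution, whereas $\ell\gg n/\log n$. Part (iii) says that no structure of linear size inside $H_\alpha\cup G$, such as an absorbing path together with an almost spanning path, can be finished with about $\ell$ fresh edges. Our algorithm can be finished in exactly this way (Remark~\ref{rem}). So for $r\ge3$ and $\alpha\le1/\log n$, such completions have their threshold at $np^D=\Theta(\Lambda)$. The table lists the critical values of $np^D$ for $r\ge3$ and the worst host. Its last two rows also hold for $r=2$.
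\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
range of $\alpha$ & existence & algorithm and barrier\\ \hline
$0\le\alpha\le\log\log n/\log^2n$ & $\Theta(1)$ & $\Theta(\log n/\log\log n)$\\
$\log\log n/\log^2n\le\alpha\le1/\log n$ & $\Theta(1)$ & $\Theta(1/(\alpha\log n))$\\
$1/\log n\le\alpha\le1/(3k)$ & $\Theta(1)\,n^{-\Theta(\alpha)}$ & $\Theta(1)\,n^{-\Theta(\alpha)}$
\end{tabular}
\end{center}

Theorem~\ref{barrier} is not a lower bound against all polynomial-time algorithms, and overlap gaps do occur in some tractable problems~\cite{LS}. We do not claim that our algorithm is stable in the sense of (i). For $r=2$ and $\alpha=0$ our bounds are $L$ and $L^2$, and we leave this gap open.

Section~\ref{s2} states four lemmas and deduces Theorem~\ref{main} from them. Section~\ref{s3} develops the embedding tool that they share, and Sections~\ref{s4} and~\ref{s5} prove them. Section~\ref{s6}, which can be read independently, proves Theorem~\ref{barrier}.

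\section{Outline of the Proof of Theorem~\ref{main}}\label{s2}

\subsection{Notation}
We fix $k,r\ge2$, take $n$ large and let $V=[n]$. Logarithms are natural, and implied constants depend only on $k$ and $r$. We write $v_F$ and $e_F$ for the numbers of vertices and edges of $F$, and set
\[
h=k+r-2,\quad \sigma=1/D,\quad \lambda=np^D,\quad b=h(hD+1),\quad \delta=\frac{\sigma}{12b},\quad \tau=\lceil3\log n\rceil.
\]
Note that $h,D\ge2$. Let $L_r=L$ if $r\ge3$, and let $L_2=L^2$.

From now on a \emph{path} is a sequence of at least $2h$ distinct vertices with a complete $k$-graph on every $h+1$ consecutive ones. \emph{Cycles} and \emph{Hamilton cycles} are understood in the same sense. The \emph{ends} of a path are its first and its last $h$ vertices. The \emph{back edges} of a vertex are the edges in which it comes last. Each vertex has at most $D$ back edges and lies in at most $kD$ edges.

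A path is \emph{tailed} if it has at least $2h\tau$ vertices, and its \emph{tails} are then its first and its last $h\tau$ vertices. A path $P$ \emph{absorbs} a set $X$ disjoint from it if for every $X'\subseteq X$ we can compute a path on $V(P)\cup X'$ with the same ends as $P$.

In the lemmas of Sections~\ref{s2}--\ref{s5} we assume that
\begin{equation}\label{range}
n^{-\delta}\le\lambda\le\log^2n/\log\log n .
\end{equation}
The phrase \emph{we can find} means that a randomized polynomial-time procedure a.a.s.\ finds the object in the union of $H$ and a bounded number of independent copies of $G^{(k)}(n,p)$. These copies are drawn after the sets in the hypothesis have been fixed. Neighbours of $(k-1)$-sets always refer to $H$.

\subsection{New ideas in the proof}
Like~\cite{CHT} and the algorithms above, we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Three points are new.

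First, the multi-round embedding scheme of Han, Morris and Treglown~\cite{HMT}, which drives~\cite{CHT}, needs polynomially many options at each prescribed end. We have only a constant number. We separate the edges that meet the prescribed vertices from all others and bound a high moment of the failure probability. This controls a single attempt, simultaneously for every possible set of unused vertices (Proposition~\ref{embed}).

Second, a greedy path leaves about $n/\lambda$ vertices uncovered, and we must deal with them at no extra logarithmic cost. Without a host, we build a reservoir of size $\Theta(n/L_r)$ and cover the leftover vertices with $O(1)$ reservoir vertices each on average. With a host, we cover them by $O(n/(\lambda\log n))$ paths and glue these together inside a set of $\Theta(\alpha n)$ vertices. A random set of that size may support only about $\alpha^2n$ connections, so we use a robustly dense set instead.

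Third, for Theorem~\ref{barrier} we count sequences of solutions, each slightly different from the earlier ones. A new solution can profit from branch points in the union of the earlier ones. We show that a branch point costs a power of $n$ once and gains only a constant factor for each later solution. Hence it does not pay for itself within $c\log n$ steps.

\subsection{Proof of Theorem~\ref{main}}
The following lemmas hold for every sufficiently large constant $B=B(k,r)$.

\begin{lemma}[Reservoir Lemma]\label{res}
Fix $0<\eta\le1/10$, and let $\delta_{k-1}(H)\ge\alpha n$ with $\alpha\ge\log^{-3}n$. We can find disjoint sets $R,S$ with $|R|\le2\eta\alpha n$ and $\eta\alpha n\le|S|\le2\eta\alpha n$ such that
\begin{enumerate}
\item every $(k-1)$-set has at least $\eta\alpha^2n/2$ neighbours in $R$;
\item every $S'\subseteq S$ with $|S\setminus S'|\le|S|/(8k^2)$ spans at least $n^k/\log^{O(1)}n$ edges of $H$.
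\end{enumerate}
\end{lemma}

\begin{lemma}[Connecting Lemma]\label{con}
Let $P_1,\dots,P_t$ be disjoint paths, and let $W$ be a set disjoint from them. In either case below we can join them, in this order, into a path or into a cycle.
\begin{enumerate}
\item The paths are tailed and $|W|\ge B(n/\lambda+t\log n)$. We add at most $Bt\log n$ vertices of $W$ and discard only vertices of the tails that are joined.
\item Every $(k-1)$-set has at least $Bt+n/\log^8n$ neighbours in $W$. We add at most $Bt$ vertices of $W$ and discard nothing.
\end{enumerate}
\end{lemma}

\begin{lemma}[Absorbing Lemma]\label{abs}\leavevmode
\begin{enumerate}
\item If $\lambda\ge BL_r$, we can find a set $R$ of size $\lfloor n/(BL_r)\rfloor$ and a tailed path, disjoint from $R$, whose segment between the tails absorbs $R$.
\item Let $X\neq\emptyset$ and $W$ be disjoint. If every $(k-1)$-set has at least $B|X|+n/\log^8n$ neighbours in $W$, we can find a path in $W$ with at most $B|X|$ vertices that absorbs $X$.
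\end{enumerate}
\end{lemma}

\begin{lemma}[Path-cover Lemma]\label{cov}\leavevmode
\begin{enumerate}
\item In any set $W$ we can find at most two disjoint tailed paths that cover all but at most $Bn/\lambda$ of its vertices.
\item For each $\eta>0$ there is $\zeta>0$ as follows. Let $U,R$ be disjoint, with $|R|\ge Bn/\lambda$ and $|U|\le\zeta|R|$. We can find between $2$ and $\eta|R|/\log n$ disjoint tailed paths in $U\cup R$ that cover $U$. Each has at most $3h\tau$ vertices and has its tails in $R$.
\item Let $S$ be as in Lemma~\ref{res}, and let $W$ be disjoint from $S$ with $|W|\le Bn/\lambda$. If $Bn\log(1+B/\lambda)\le|S|\log n$, we can find a path in $W\cup S$ (or none, if none is needed) that covers all but at most $n/\log^7n$ vertices of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
We use a bounded number $s$ of random $k$-graphs. For any $p_0\le p/s$ the algorithm can generate $s$ independent copies of $G^{(k)}(n,p_0)$ inside $G$, by assigning each edge to a suitably distributed random set of copies. We rename $p_0$ as $p$. It then suffices to treat the two cases below, where $c\le\delta/2$ is a small constant and $C_0$ is a large one. In both cases \eqref{range} holds.

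\smallskip\noindent\textbf{Case 1.} $\alpha\log n\le1/L_r$ and $\lambda=C_0L_r$.

Lemma~\ref{abs}(i) gives a set $R$ of size $\lfloor C_0n/(B\lambda)\rfloor$ and a tailed path $P_{abs}$. Apply Lemma~\ref{cov}(i) to the vertices outside $R\cup V(P_{abs})$. Take two tailed paths inside $R$, from Lemma~\ref{cov}(ii) with $U=\emptyset$. By Lemma~\ref{con}(i), join these at most five paths through $R$ into one path $P$, with the two paths from $R$ placed first and last. Then $P$ has its tails in $R$ and contains the absorbing segment of $P_{abs}$.

Let $U=V\setminus(R\cup V(P))$ and $R_1=R\setminus V(P)$. Then $|U|\le Bn/\lambda+O(\log n)$ and $|R_1|\ge|R|/2$. If $C_0$ is large, Lemma~\ref{cov}(ii) applies to $U$ and $R_1$ with $\eta=1/(100hB)$, and its paths use at most $|R_1|/10$ vertices of $R_1$. By Lemma~\ref{con}(i) we join them and $P$ into a cycle through the rest of $R_1$. All tails involved lie in $R$, so every vertex outside the cycle lies in $R$. We absorb these vertices.

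\smallskip\noindent\textbf{Case 2.} $x:=\alpha\log n>1/L_r$ and $\lambda=C_0e^{-cx}/x$.

Here $\alpha\ge\log^{-3}n$. Apply Lemma~\ref{res} with $\eta=1/(10(B+1))$. Lemma~\ref{abs}(ii), with $X=R\cup S$ and $W=V\setminus X$, gives a path $P_{abs}$ that absorbs $R\cup S$. Apply Lemma~\ref{cov}(i) to the remaining vertices, and let $W$ now be the set that it leaves uncovered. We have
\[
\log(1+B/\lambda)\le\log\big((1+Bx/C_0)e^{cx}\big)\le(c+B/C_0)\,\alpha\log n .
\]
So Lemma~\ref{cov}(iii) applies if $c\le\eta/(2B)$ and $C_0\ge2B^2/\eta$. It leaves a set $U\subseteq W$ of at most $n/\log^7n$ vertices.

Every $(k-1)$-set has at least $\eta n/(2\log^6n)$ neighbours in $R$. If $U\ne\emptyset$, Lemma~\ref{abs}(ii) therefore gives a path in $R$ that absorbs $U$, and we absorb all of $U$ into it. We now have at most five disjoint paths, which cover $V\setminus(R\cup S)$ and use $O(n/\log^7n)$ vertices of $R$. Join them into a cycle through $R$ by Lemma~\ref{con}(ii), and absorb the rest of $R\cup S$ into $P_{abs}$.
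\end{proof}

\section{Preliminaries}\label{s3}

\subsection{Embedding one copy at a time}
A \emph{pattern} is a $k$-graph $F$ on $O(\log n)$ vertices, in which each vertex shares an edge with at most $3h$ others, together with a set $Z$ of at most $2h$ \emph{roots} that spans no edge. A \emph{part} of $F$ is a connected subgraph with at least one edge. It is \emph{rooted} if it contains a root.

A \emph{scheme} for $F$ gives each non-root $x$ a \emph{pool} $W_x\subseteq V$ of size at least $\sqrt n$, any two pools being equal or disjoint. It also specifies a family $\mathcal F$ of injections $\varphi\colon V(F)\setminus Z\to V$ with $\varphi(x)\in W_x$. Its \emph{density} is $\beta=|\mathcal F|/\prod_x|W_x|$. Unless stated otherwise, $\mathcal F$ contains all such injections, and then $\beta\ge1/2$. For a part $J$ put
\[
\phi(J)=p^{e_J}\prod_{x\in V(J)\setminus Z}|W_x| .
\]
Let $K=K(k,r)$ be a large constant, and let $1\le\gamma\le\log^2n$. The scheme is \emph{$\gamma$-good} if every part $J$ satisfies
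\begin{equation}\label{good}
\beta\phi(J)\ge
\begin{cases}
K^{v_J}\,n\log^5n&\text{if $J$ is not rooted,}\\
K^{v_J}\,\gamma&\text{if $J$ is rooted.}
\end{cases}
\end{equation}
Fix distinct images for the roots outside the pools, and let $G_0,G_1$ be independent copies of $G^{(k)}(n,p)$. A \emph{copy} of $F$ is a map $\varphi\in\mathcal F$ that sends the edges avoiding $Z$ into $G_0$ and the edges meeting $Z$ into $G_1$.

\begin{proposition}\label{embed}
For a $\gamma$-good scheme, let $f=f(G_0)$ be the conditional probability, given $G_0$, that there is no copy of $F$. Then $\mathbb P(f>e^{-\gamma})\le e^{-4n}$.
\end{proposition}

\begin{proof}
Add $n$ disjoint copies of $Z$ as new vertices, and extend $G_0$ to a random $k$-graph of density $p$ on the enlarged vertex set. Combining a member of $\mathcal F$ with a new copy of $Z$ gives $n|\mathcal F|$ embeddings of $F$. Different copies of $Z$ involve disjoint sets of new $k$-sets. So the probability that none of these embeddings is present equals $\mathbb Ef^n$.

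By Janson's inequality~\cite[Theorem 2.14]{JLR}, this probability is at most $\exp(-\mu^2/(2\bar\Delta))$. Here $\mu=n\beta p^{e_F}\prod_x|W_x|$, and $\bar\Delta$ is the expected number of ordered pairs of embeddings, possibly equal, that are both present and share an edge.

Fix the first embedding $\varphi$ of such a pair, and let $J\subseteq F$ be formed by the edges whose images are shared. If $\varphi'$ is the second embedding, then $\psi=\varphi'^{-1}\varphi$ embeds $J$ into $F$, fixing roots and preserving pools. On a component with $s$ vertices there are at most $(3h)^s$ choices for $\psi$ if the component is rooted, and at most $v_F(3h)^s$ otherwise. Given $\psi$, the number of choices for $\varphi'$ is at most
\[
\prod_{x\notin Z}|W_x|\Big/\prod_{x\in V(J)\setminus Z}|W_x|,
\]
multiplied by $n$ if $J$ contains no root. Summing over $J$, viewed as a set of components, gives
\[
\frac{\beta\bar\Delta}{\mu^2}\le(e^{\Sigma_0}-1)+\frac1n(e^{\Sigma_1}-1)e^{\Sigma_0},\qquad
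\Sigma_0=\sum_{\text{unrooted }J}\frac{v_F(3h)^{v_J}}{\phi(J)},\quad
\Sigma_1=\sum_{\text{rooted }J}\frac{(3h)^{v_J}}{\phi(J)},
\]
where the sums run over parts. Each vertex lies in at most $K_1^s$ parts with $s$ vertices, for some $K_1=K_1(k,r)$. For large $K$, \eqref{good} therefore gives $\Sigma_0\le\beta v_F^2/(n\log^5n)$ and $\Sigma_1\le\beta/(100\gamma)$. Hence $\bar\Delta/\mu^2\le1/(10n\gamma)$ and $\mathbb Ef^n\le e^{-5n\gamma}$. Markov's inequality finishes the proof.
\end{proof}

Given $H$, each scheme below is determined by at most two disjoint pools and $O(1)$ further integers or vertices. There are at most $3^nn^{O(1)}$ possibilities, so a.a.s.\ $f\le e^{-\gamma}$ for all of them at once. We always condition on such a $G_0$. Every good scheme without roots then has a copy, because its $f$ is $0$ or $1$.

A search for a rooted copy is called a \emph{trial}. It inspects $G_1$ only on $k$-sets that meet the roots and lie in the union of the roots and the pools. As long as we use the same $G_1$, a vertex that has been a root will never again be a root or belong to a pool. Thus no $k$-set is inspected twice, and \emph{each trial fails with probability at most $e^{-\gamma}$, conditionally on the past}.

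All searches take polynomial time, by the colour-coding method of Alon, Yuster and Zwick~\cite{AYZ}. Each of our patterns has a vertex order in which every edge, and every condition defining $\mathcal F$, lies within $O(1)$ consecutive vertices. Colour $V$ randomly with $v_F$ colours. A given copy has distinct colours with probability at least $e^{-v_F}=n^{-O(1)}$. A copy with distinct colours is found by dynamic programming over the last $O(1)$ images and the set of colours used. Polynomially many repetitions reduce the probability of missing an existing copy to $e^{-n}$.

\subsection{Paths, connectors and absorbers}
Write $\kappa_x=|W_x|p^D$. Call a part $J$ \emph{sparse} if $e_J\le D(v_J-1)-1$ when it is not rooted, and $e_J\le D|V(J)\setminus Z|-1$ when it is rooted. Every part of a path with at most one root is sparse. Indeed, its first vertex has no back edge in the part, and its second vertex has at most $1\le D-1$.

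\begin{lemma}\label{sparse}
If $\beta\ge n^{-\sigma/6}$, then a sparse part $J$ satisfies \eqref{good} with $\gamma=\log^2n$ provided that
\begin{equation}\label{prod}
\prod_{x\in V(J)\setminus Z}(\kappa_x/K)\ge n^{-\sigma/3}.
\end{equation}
Condition \eqref{prod} holds if all $\kappa_x\ge K$. It also holds if $J$ has at most $2b$ non-roots and all pools have size at least $n/\log^{O(1)}n$.
\end{lemma}

\begin{proof}
By \eqref{range}, $\phi(J)\ge p^{-D-1}\prod\kappa_x\ge n^{1+2\sigma/3}\prod\kappa_x$ if $J$ is not rooted. Likewise $\phi(J)\ge p^{-1}\prod\kappa_x\ge n^{2\sigma/3}\prod\kappa_x$ if $J$ is rooted. This gives \eqref{good}. For the last assertion, $\kappa_x/K\ge n^{-2\delta}$ and $4b\delta=\sigma/3$.
\end{proof}

A \emph{connector} with $s$ inner vertices is a path $X,v_1,\dots,v_s,Y$ whose ends $X,Y$ are the roots, with the edges inside $X$ and inside $Y$ removed. Put $\kappa_0=2K^{2h+2}$.

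The \emph{host connector}, taken from~\cite{CHT}, has $s=2b$. We also remove from it the $b$ edges of $k$ consecutive vertices that end at $v_1,\dots,v_b$, and the $b$ such edges that start at $v_{b+1},\dots,v_{2b}$. Its family consists of the injections that send these $2b$ removed edges into $H$.

\begin{lemma}\label{connector}\leavevmode
\begin{enumerate}
\item Let $\kappa_0\le\kappa\le\lambda$. The connector with $\lceil4h^2\log n/\log\kappa\rceil$ inner vertices and a pool of size at least $\kappa n/\lambda$ is $(\kappa/\kappa_0)$-good.
\item The host connector is $\log^2n$-good whenever its family has at least $n^{2b}/\log^{O(1)}n$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Unrooted parts are covered by Lemma~\ref{sparse}. Let $J$ be a rooted part with $t\ge1$ non-roots. If $J$ meets only one end, we may assume by symmetry that it is $X$, and counting back edges gives $e_J\le Dt$. If $J$ meets both ends, then $e_J\le D(t+h)$, and $J$ contains one of any $h$ consecutive inner vertices.

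(i) In the first case $\phi(J)\ge\kappa^t$. In the second case $t\ge2h\log n/\log\kappa$, so $\phi(J)\ge\kappa^tn^{-h}\ge\kappa^{t/2}$. In both cases $\phi(J)\ge\kappa K^{t-2}$, and hence $\beta\phi(J)\ge K^{t+2h}\kappa/\kappa_0$.

(ii) Each of $v_1,\dots,v_b$ now has at most $D-1$ back edges. The part $J$ contains at least one of them in the first case, and at least $b/h=hD+1$ of them in the second. So $J$ is sparse, and Lemma~\ref{sparse} applies.
\end{proof}

To \emph{join} two paths, we run a trial for the connector of Lemma~\ref{connector}(i) rooted at their ends. If it fails, we discard both ends and repeat with the new ends. Discarded vertices are not returned to the pool. The first $s$ trials all fail with probability at most $e^{-s\kappa/\kappa_0}$. In particular, with $\kappa=\kappa_0$, two tails are joined with probability at least $1-n^{-3}$.

A \emph{simple absorber} is the union of a path $y_1,\dots,y_{2s}$, where $s\ge h$, and the path obtained by inserting a vertex $v$ in its middle. The \emph{host absorber}, again from~\cite{CHT}, has $s=h$ and root $v$. We remove from it the $k+2r-2$ edges $\{v,y_j,\dots,y_{j+k-2}\}$, and its family consists of the injections that send them into $H$.

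For $r=2$ we also need a \emph{ring}, a variant of the absorbing structures in~\cite{KO,NS,AKPP}. Let $t=\lceil4hL\rceil$, let $Y_i$ ($i\in\mathbb Z_{2t}$) be disjoint ordered $h$-tuples, and write $\rev Y$ for $Y$ reversed. The ring is the union of the paths $\rev{Y_i}Y_{i+1}$ for $i\ne-1$ and the path $\rev{Y_{-1}}\,v\,Y_0$. It has no roots, and the order $v,Y_0,Y_{-1},Y_1,Y_{-2},\dots$ is suitable for colour-coding.

\begin{lemma}\label{absorber}\leavevmode
\begin{enumerate}
\item Let $\lambda\ge L_r$, and take one pool of size at least $n/2$. The simple absorber without roots is good for $r\ge3$, and the ring is good for $r=2$.
\item The host absorber is $\log^2n$-good whenever its family has at least $n^{2h}/\log^{O(1)}n$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
In a simple absorber, a part avoiding $v$ lies in a path and is sparse. Let $J$ be a part containing $v$ and $u$ other vertices. If $u\le h$, then $e_J\le\binom{u+1}k=\sum_{i=1}^u\binom i{k-1}\le Du-1$. If $u\ge h$, then $J-v$ has at most $\binom hk+(u-h)D$ edges. Since $\binom hk=(r-1)D/k$, this gives
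\[
e_J\le Du+\xi D-(kD-\deg_J(v)),\qquad\text{where }\ \xi=\frac{r-1}k-(r-2).
\]
For $r=2$ we have $\xi D=1$. For $r\ge3$ we have $\xi\le0$, with equality only for $(k,r)=(2,3)$. In the host absorber $\deg_J(v)\le kD-4$, so all its parts are sparse, and (ii) follows from Lemma~\ref{sparse}.

For $r\ge3$, a part of the simple absorber is sparse unless $(k,r)=(2,3)$, $\deg_J(v)=6$ and $e_J=Du$. In that case $u\ge6$, and $\beta\phi(J)\ge(n/4)(\lambda/2)^u\ge K^{u+1}n\log^5n$, because $L^6\gg\log^5n$.

Finally consider the ring. If a subgraph misses some $Y_i$, order the vertices as $Y_{i+1},Y_{i+2},\dots$, with $v$ between $Y_{-1}$ and $Y_0$. Each vertex then has at most $D$ back edges, so a part missing some $Y_i$ is sparse, as for paths. A part $J$ meeting every $Y_i$ has $v_J\ge8hL$. At most $5hD$ edges meet $Y_0$, so $e_J\le D(v_J+5h)$. As $\lambda\ge2K\log n$ and $(\log n)^L=n$, we get $\phi(J)\ge(\lambda/2)^{v_J}n^{-5h}\ge K^{v_J}n^{3h}$.
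\end{proof}

\section{Proof of the Reservoir Lemma and the Path-cover Lemma}\label{s4}

\begin{proof}[Proof of Lemma~\ref{res}]
Put each vertex in $R$ independently with probability $\eta\alpha$. By Chernoff's inequality and a union bound, a.a.s.\ $|R|\le2\eta\alpha n$ and (i) holds.

We build $S$ from disjoint tuples $(S_1,\dots,S_k)$ of sets of equal size, adding tuples until $|S|\ge\eta\alpha n$. To make a new tuple, choose disjoint unused sets $S_1,\dots,S_{k-1}$ of size $s=\lfloor\eta\alpha n/k\rfloor$. Each of their transversals has at least $\alpha n/2$ unused neighbours. Let $S_k$ consist of the $s$ unused vertices that are neighbours of the most transversals. The $k$-partite subgraph of $H$ on this tuple has density at least $\alpha/2$.

Suppose that in some $S_i$ the $s'=\lfloor s/(8k)\rfloor$ vertices of largest degree meet more than a $1/(2k)$ fraction of the edges of this subgraph. Replace $S_i$ by these vertices, which multiplies the density by at least $4$. Then replace each other set in turn by its $s'$ vertices of largest degree, which does not lower the density. Repeat with $s'$ in place of $s$. This stops after $O(\log(2/\alpha))$ rounds, so the final size $s$ is at least $n/\log^{O(1)}n$. Deleting any $s/(8k)$ vertices from the final tuple leaves at least half of its edges, hence at least $\alpha s^k/4$ edges.

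If at most $|S|/(8k^2)$ vertices are deleted from $S$, then some tuple, with sets of size $s$ say, loses at most $s/(8k)$ vertices. This proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cov}]
(i) We may assume that $\lambda\ge B\ge4\kappa_0$. Put $w_1=2\kappa_0n/\lambda$ and start with the pool $W$. While the pool has at least $w_1$ vertices, find a path on $2h\tau$ vertices in it by Lemma~\ref{sparse}, and join this path to the one built so far, using $\kappa=\kappa_0$. A.a.s.\ every join succeeds within the tails.

There are at most $N=|W|/(2h\tau)$ joins, and each trial succeeds with conditional probability at least $1-1/e$. So a.a.s.\ at most $N+\log^2n$ trials fail, and each failure discards $2h$ vertices. We obtain at most one tailed path, and at most $w_1+|W|/\log n+O(\log^2n)$ vertices stay uncovered. Repeat the procedure once on these vertices, with fresh random $k$-graphs. By \eqref{range} we have $n/\log^2n=o(w_1)$, so at most $2w_1\le Bn/\lambda$ vertices remain.

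\smallskip
(ii) We may assume that $\eta\le1/(20h)$. As long as there are at most $\eta|R|/\log n$ paths, the unused part $R'$ of $R$ then has size at least $|R|/2$. Let $U'$ be the uncovered part of $U$.

While $|U'|\ge n/\log^5n$, put $j=\lceil\log_2(|R|/|U'|)\rceil$, so that $1\le j=O(\log\log n)$. Take as the pattern a path on $3h\tau$ vertices. Every $j$th vertex of its middle third has the pool $U'$, and all other vertices have the pool $R'$. A part $J$ lies within $hv_J$ consecutive positions, so at most $1+hv_J/j$ of its vertices have the pool $U'$. Since $|R|p^D\ge B$,
\[
\prod_{x\in V(J)}\frac{\kappa_x}K\ge\Big(\frac B{2K}\Big)^{v_J}2^{-j-hv_J}\ge2^{-j}\ge n^{-\sigma/3}.
\]
By Lemma~\ref{sparse} there is a copy, and it covers at least $(\log n)/j$ vertices of $U'$. The number of these paths is therefore at most
\[
\frac1{\log n}\sum_{u\le\zeta|R|}\Big(1+\log_2\frac{|R|}u\Big)\le\zeta\Big(3+\log_2\frac1\zeta\Big)\frac{|R|}{\log n}\le\frac{\eta|R|}{2\log n}
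\]
for small $\zeta$.

For each remaining $v\in U'$, run a trial for a path with root $v$ in the middle and $h\tau$ vertices of $R'$ on either side. By Lemma~\ref{sparse} it fails with probability at most $e^{-\log^2n}$. There are at most $n/\log^5n=o(|R|/\log n)$ such paths. If we have fewer than two paths, we add paths on $2h\tau$ vertices inside $R'$.

\smallskip
(iii) Let $W'$ and $S'$ be the unused parts of $W$ and $S$. We check at the end that $|S\setminus S'|\le|S|/(8k^2)$ throughout. Then $H[S']$ has at least $\rho n^k$ edges, where $\rho=\log^{-O(1)}n$.

Repeatedly delete from $H[S']$ all edges through a $(k-1)$-set whose degree is positive but less than $\rho n/2$. At least $\rho n^k/2$ edges survive. Call the $(k-1)$-sets inside surviving edges \emph{rich}. There are at least $\rho n^{k-1}/2$ of them. Any ordering of a rich set can be continued by $b$ vertices of $S'$, so that every $k$ consecutive vertices form an edge of $H$, in at least $(\rho n/4)^b$ ways. This remains true after $O(1)$ vertices are removed from $S'$.

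While $w=|W'|>n/\log^7n$, put
\[
y(w)=\frac{eBn}{\lambda w}\in[e,n^{2\delta}],\qquad
m(w)=\Big\lfloor\frac{\sigma\log n}{6\log y(w)}\Big\rfloor\ge\frac{\sigma\log n}{12\log y(w)} .
\]
We look for a path made of $h$ vertices of $S'$, then $m(w)$ vertices of $W'$, then $h$ vertices of $S'$, whose first and last $k-1$ vertices form rich sets. This family has density $\log^{-O(1)}n$. In \eqref{prod}, the vertices with pool $W'$ contribute at least $y(w)^{-m(w)}\ge n^{-\sigma/6}$, and the others contribute at least $n^{-4h\delta}\ge n^{-\sigma/6}$. So the path exists by Lemma~\ref{sparse}.

We attach this path at once to the previous one, by a host connector in $S'$. Only $O(1)$ vertices have left $S'$ since either of the two ends was chosen to be rich. Hence Lemma~\ref{connector}(ii) applies, and the trial fails with probability at most $e^{-\log^2n}$.

Put $z=B/\lambda$ and $w_0=n\min\{1,z\}\ge|W|$. As $y$ is decreasing, the number of paths is at most
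\[
\frac{12D}{\log n}\sum_{w\le w_0}\log y(w)\le\frac{12Dw_0}{\log n}\log\frac{e^2zn}{w_0}\le\frac{48Dn\log(1+z)}{\log n}\le\frac{48D|S|}B .
\]
Each path uses $2h+2b$ vertices of $S$, including its connector. For large $B$ the total is at most $|S|/(8k^2)$, as required.
\end{proof}

\section{Proof of the Connecting Lemma and the Absorbing Lemma}\label{s5}

\subsection{The connecting lemma}
\begin{proof}[Proof of Lemma~\ref{con}]
(i) Perform the joins one after another, with $\kappa=\kappa_0$ and with the unused part of $W$ as the pool. Each join uses $O(\log n)$ vertices, so the pool always has at least $\kappa_0n/\lambda$ vertices. Each join succeeds within the tails with probability at least $1-n^{-3}$.

(ii) Use host connectors. At every moment each $(k-1)$-set has at least $n/\log^8n$ unused neighbours in $W$. Extending the two ends greedily shows that the family has at least $n^{2b}/\log^{O(1)}n$ members. By Lemma~\ref{connector}(ii), a.a.s.\ every trial succeeds.
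\end{proof}

\subsection{The absorbing lemma}
\begin{proof}[Proof of Lemma~\ref{abs}]
(i) We spend $O(L_r)$ vertices on each vertex of $R$ and $O(\log n)$ further vertices. For large $B$ the pool of unused vertices therefore always has size at least $n/2$. We use connectors with $\kappa=\lambda/2$. They have $O(L)$ vertices, and each trial fails with probability at most $e^{-L_r}$.

For $r\ge3$, Lemma~\ref{absorber}(i) lets us find $\lfloor n/(BL)\rfloor$ disjoint simple absorbers with $s=h\lceil L\rceil+h$. Let $R$ consist of their vertices $v$. Join their paths $y_1,\dots,y_{2s}$ one after another, allowing $\lceil L\rceil$ trials for each join. A join fails with probability at most $e^{-L^2}$. The middle $2h$ vertices of each absorber are never discarded, so each $v\in R$ can be inserted independently of the others.

For $r=2$, find $\lfloor n/(BL^2)\rfloor$ disjoint rings, and let $R$ consist of their vertices $v$. Now a single trial fails with probability at most $e^{-L^2}$, so a.a.s.\ no trial fails. In each ring, use connectors to create paths $Y_i\,Q_i\,\rev{Y_{-i}}$ for $1\le i<t$. Then
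\begin{gather*}
\rev{Y_0}\ \ Y_1Q_1\rev{Y_{-1}}\ \ Y_{-2}\rev{Q_2}\rev{Y_2}\ \ Y_3Q_3\rev{Y_{-3}}\ \cdots\ Y_t,\\
\rev{Y_0}\ v\ Y_{-1}\rev{Q_1}\rev{Y_1}\ \ Y_2Q_2\rev{Y_{-2}}\ \ Y_{-3}\rev{Q_3}\rev{Y_3}\ \cdots\ Y_t
\end{gather*}
are paths with the same ends, and their vertex sets differ only in $v$. Join the paths of the first kind one after another.

In both cases we finish by joining a path on $2h\tau$ vertices to each end, which provides the tails.

(ii) For each $v\in X$ in turn, run a trial for a host absorber rooted at $v$, in the unused part of $W$. Choose $y_1,\dots,y_{k-2}$ freely, and each later $y_j$ as a neighbour of $\{v,y_{j-k+2},\dots,y_{j-1}\}$. This shows that the family has at least $n^{2h}/\log^{O(1)}n$ members. By Lemma~\ref{absorber}(ii), a.a.s.\ all trials succeed. Connect the resulting paths by host connectors, as in the proof of Lemma~\ref{con}(ii). In total we use at most $(2h+2b)|X|\le B|X|$ vertices.
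\end{proof}

\section{Proof of Theorem~\ref{barrier}}\label{s6}

Overlap gaps were introduced by Gamarnik and Sudan~\cite{GS} and applied to low-degree polynomials by Gamarnik, Jagannath and Wein~\cite{GJW}. We use a sequence of solutions of the kind that Wein~\cite{Wein} used for independent sets, and we treat success and stability together as Huang and Sellke~\cite{HS} do. The main work is the counting in Lemma~\ref{gap}.

We keep the notation $h,\sigma,\lambda$, and now assume that $1\le\lambda\le c\Lambda$. Since $\ell=\lfloor n/(2^{D+3}\lambda)\rfloor$, for small $c$ we have
\begin{equation}\label{Asmall}
k|A|\log n\le\ell/(100D).
\end{equation}
Let $m=\lfloor\sigma\log n/(60h^2\log(8h))\rfloor$. For Hamilton cycles $\cC_1,\dots,\cC_m$ on $V$, let $E_i$ be the union of the edge sets of $\cC_1,\dots,\cC_i$, and let $e_i=|E_i\setminus E_{i-1}|$. Call the sequence a \emph{ladder} if $e_i\ge\ell/2$ for all $i$ and the values $e_i$ exceeding $3\ell$ sum to at most $3Mn$.

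\subsection{The gap lemma}

\begin{lemma}[Gap Lemma]\label{gap}
Let $p\le p'\le2p$. Let $G_1,\dots,G_m$ be copies of $G^{(k)}(n,p')$, coupled so that the vectors $(\mathbf 1_{e\in G_i})_{i\le m}$ are independent for distinct $k$-sets $e$. If $c$ is small, the probability that there is a ladder with $\cC_i\subseteq H_\alpha\cup G_i$ for all $i$ is at most $e^{-m\ell/(4D)}$.
\end{lemma}

We first describe an arbitrary sequence $\cC_1,\dots,\cC_m$. Let $\Gamma_i$ be the graph of pairs covered by $E_i$, and let $\partial\cC_i$ be the graph of pairs covered by the edges of $\cC_i$. The degrees in $\Gamma_i$ are at most $2hm$. Write $\cC_i$ as $x_1,\dots,x_n$, with indices modulo $n$. Each position $j$ has one of three \emph{types}:
\begin{itemize}
\item \emph{old}, if all $D$ back edges of $x_j$ lie in $E_{i-1}$;
\item \emph{far}, if $x_j$ has distance more than $3$ in $\Gamma_{i-1}$ from each of $x_{j-1},\dots,x_{j-2h}$;
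\item \emph{near}, otherwise.
\end{itemize}
At a far position all $D$ back edges lie outside $E_{i-1}$, and at a near position at least one does. If $j+1$ is old, then $x_j$ and $x_{j-1}$ are both adjacent to $x_{j+1}$ in $\Gamma_{i-1}$. Hence \emph{a far position is never followed by an old one}.

Let $a_i$ be the number of near positions. Call a position \emph{special} if it is near or its type differs from that of its predecessor. Unless all positions are far, every maximal run of far positions is followed by a near one. So there are at most $3a_i$ special positions. A vertex is \emph{marked} in $\cC_i$ if it lies within $2h$ positions of a special position. Let $w_i(v)$ be the number of $t\le i$ for which $v$ is marked in $\cC_t$. Then
\begin{equation}\label{marks}
\sum_{v}w_i(v)\le15h\sum_{t\le i}a_t .
\end{equation}

\begin{claim}\label{claim}\leavevmode
\begin{enumerate}
\item Distinct vertices $x,y$ have at most $4h(1+w_i(x)+w_i(y))$ common neighbours in $\Gamma_i$.
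\item An $h$-clique of $\Gamma_i$ on which $w_i$ vanishes has at most two common neighbours in $\Gamma_i$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $x$ is unmarked in $\cC_t$ and lies in an edge of $\Gamma_t\setminus\Gamma_{t-1}$. The positions within $2h$ of $x$ all have the same type. This type is not old, so it is far. Thus:
\begin{itemize}
\item[$(*)$] in $\Gamma_{t-1}$, the vertex $x$ has distance more than $3$ from every other vertex within $2h$ positions of it in $\cC_t$, and any two $\partial\cC_t$-neighbours of $x$ have distance more than $3$.
\end{itemize}
We deduce:
\begin{itemize}
\item[$(**)$] if $x,y$ are unmarked in $\cC_t$ and have distance at most $2$ in $\Gamma_{t-1}$, then they gain no common neighbour in $\Gamma_t$.
\end{itemize}
Indeed, let $z$ be a new common neighbour, with $xz\notin\Gamma_{t-1}$ say. If $yz\in\Gamma_{t-1}$, then $x$ and $z$ have distance at most $3$ in $\Gamma_{t-1}$. If $yz\in\partial\cC_t$, then $y$ lies within $2h$ positions of $x$. Both contradict $(*)$.

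Each cycle adds at most $4h$ common neighbours of $x$ and $y$. By $(**)$, every cycle that adds one, apart from the first, marks $x$ or $y$. This proves (i).

For (ii), let $xy$ be an edge of $\Gamma_i$ with $w_i(x)=w_i(y)=0$, and let $t=t(xy)$ be least with $xy\in\Gamma_t$. By $(**)$, every common neighbour $z$ of $x,y$ in $\Gamma_i$ is already one in $\Gamma_t$. By $(*)$, neither $xz$ nor $yz$ lies in $\Gamma_{t-1}$. Indeed, if both did, then $x,y$ would have distance at most $2$. If only $xz$ did, then $z$ would lie within $2h$ positions of $x$. If only $yz$ did, then $y,z$ would be adjacent $\partial\cC_t$-neighbours of $x$. So $t(xz)=t(yz)=t$.

It follows that all pairs in the given $h$-clique $X$ have the same value $t$, and that every common neighbour $z$ of $X$ makes $X\cup\{z\}$ a clique of $\partial\cC_t$. A clique of size $h+1$ in $\partial\cC_t$ consists of consecutive vertices, and $X$ lies in at most two such sets.
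\end{proof}

\begin{proof}[Proof of Lemma~\ref{gap}]
Put $\lambda'=np'^D\in[1,2^D\lambda]$. The sets $E_i\setminus E_{i-1}$ are disjoint, and each has at most $kD|A|$ edges in $H_\alpha$. So a given sequence is present with probability at most $\prod_ip'^{\,e_i}n^{k|A|}$.

Fix $e_1,\dots,e_m$ and the types of all positions in all cycles. Given $\cC_1,\dots,\cC_{i-1}$, we count the choices for $\cC_i$, writing $a=a_i$ and $w=w_{i-1}$. Call a far position $j>2h$ \emph{free} if none of the next $2h$ positions is near. Let $f$ be the number of free positions, and let $f'\le2ha$ be the number of other far positions $j>2h$. Then
\[
D(f+f')+a\le e_i\le D(f+f'+a+2h).
\]
Choose $x_1,\dots,x_{2h}$ in at most $n^{2h}$ ways. Then choose the vertices at the non-free positions $j>2h$ in increasing order. The $2h$ positions before a near position are not free. Neither are the $h+1$ positions before an old position, since a far position is never followed by an old one. Put $Q=2h(2hm+1)^3$. The options are as follows.
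\begin{itemize}
\item A far position has at most $n$ options, and a near position has at most $Q$.
\item An old position with a near position among the previous $h$ has at most $Q$ options. There are at most $ha$ such positions.
\item For any other old position $j$, the previous $h$ positions are old. So $x_{j-h-1},\dots,x_{j-1}$ form a clique in $\Gamma_{i-1}$, and $x_j$ is a common neighbour of $x_{j-h},\dots,x_{j-1}$ other than $x_{j-h-1}$. Put $\omega_j=\sum_{s=1}^hw(x_{j-s})$. By Claim~\ref{claim} there is at most one option if $\omega_j=0$, and there are at most $4h(1+\omega_j)\le(8h)^{\omega_j}$ options otherwise.
\end{itemize}
Finally, place the remaining vertices at the free positions in at most $f!$ ways.

For every valid outcome we have $\sum_j\omega_j\le h\sum_vw(v)$. If the numbers of options along every valid branch of a decision tree have product at most $N$, then the tree has at most $N$ valid leaves. So the number of choices for $\cC_i$, multiplied by $p'^{\,e_i}$, is at most
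\begin{equation}\label{step}
n^{2h}\Big(\frac{\lambda'f}n\Big)^f\big(\lambda'^{2h}Q^{h+1}p'\big)^{a}\,(8h)^{h\sum_vw(v)} .
\end{equation}

Let $\theta_i=1/2$ if $e_i\le3\ell$, and let $\theta_i=\lambda'$ otherwise. In the first case $f\le3\ell/D\le n/(2\lambda')$. The bounds on $e_i$ therefore give, in both cases,
\[
(\lambda'f/n)^f\le\theta_i^{e_i/D}\,2^{(2h+1)a+2h}.
\]
By \eqref{marks} and the choice of $m$, the product over $i$ of the last factors in \eqref{step} is at most
\[
\prod_t(8h)^{15h^2ma_t}\le\prod_tn^{\sigma a_t/4}.
\]
Also $p'=n^{-\sigma+o(1)}$, while $\lambda'$ and $Q$ are $n^{o(1)}$. Hence the product of the bounds \eqref{step} is at most $\prod_i(2n)^{2h}\theta_i^{e_i/D}n^{-\sigma a_i/2}$.

The types in one cycle are determined by the type of position $1$, the set of special positions, and their types. As there are at most $3a_i$ special positions, the sum of $n^{-\sigma a_i/2}$ over all type sequences is at most
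\[
3(1+3n^{-\sigma/6})^n=e^{o(\ell)}.
\]
There are at most $(Dn+1)^m$ choices for $e_1,\dots,e_m$, and in a ladder at most $Mn/\ell$ of these values exceed $3\ell$. Using \eqref{Asmall}, the logarithm of the expected number of ladders is at most
\[
o(m\ell)+\frac{m\ell}{100D}+\frac{3Mn}D\log\lambda'-\frac{\log2}{2D}(m\ell-Mn).
\]
Since $\lambda\le cL$, we have $m\ell=\Omega(c^{-1}n\log\log n)$ and $\log\lambda'\le D+\log\log n$. For small $c$ the displayed quantity is thus at most $-m\ell/(4D)$.
\end{proof}

\subsection{Consequences of the gap}

\begin{proof}[Proof of Theorem~\ref{barrier}]
(i) Let $q$ be the probability in question, and put $\varepsilon=\log^2n/n$. Let $G^0=G,G^1,G^2,\dots$ be the Markov chain in which each step resamples every $k$-set with probability $\varepsilon$. Let $T$ be the least even integer that is at least $n/\log n$, so that $(1-\varepsilon)^T\le1/n\le p$. We may assume that $\cA$ always outputs some Hamilton cycle on $V$.

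Call a step \emph{good} if the event in (i) holds for its two $k$-graphs. This condition is symmetric, because all Hamilton cycles have $Dn$ edges. Let $\pi$ be the law of $G$, and define the symmetric matrix
\[
P(X,Y)=\frac{\mathbb P(G^0=X,\ G^1=Y,\ \text{the step is good})}{\sqrt{\pi(X)\pi(Y)}} .
\]
For the unit vector $u=\sqrt\pi$, the first $mT$ steps are all good with probability
\[
\langle u,P^{mT}u\rangle\ge\langle u,Pu\rangle^{mT}=q^{mT}.
\]
The inequality follows from the spectral theorem and convexity, as $mT$ is even.

Put $t_1=0$ and $\cC_i=\cA(G^{t_i})$, where $t_{i+1}$ is the first time after $t_i$ at which the output has at least $\ell$ edges outside $E_i$. Given the history up to the stopping time $t_i$, each $k$-set lies in $G^{t_i+T}$ independently with probability at most $2p$. So $G^{t_i+T}$ contains at least $n/2$ edges of $E_i$ with probability at most
\[
(4emDp)^{n/2}\le n^{-\sigma n/3}\le e^{-m\ell}.
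\]

Suppose that this happens for no $i<m$, and that the first $mT$ steps are good. A solution with fewer than $\ell$ edges outside $E_i$ uses at least $Dn-\ell-kD|A|\ge n/2$ random edges of $E_i$. Hence $t_{i+1}\le t_i+T$. Moreover $\ell\le e_{i+1}<2\ell$, since a good step brings at most $\ell$ edges into the output. As $e_1=Dn\le Mn$, the cycles form a ladder. Lemma~\ref{gap} and a union bound over $t_2,\dots,t_m$ give
\[
q^{mT}\le(mT)^me^{-m\ell/(4D)}+me^{-m\ell}\le e^{-m\ell/(5D)} .
\]
So $q\le e^{-\ell/(5DT)}$. This tends to $0$, because $\ell/T=\Omega(\log n/\lambda)=\Omega(\log\log n)$.

\smallskip
(ii) Let $\cA(G)$ be a solution $\cC$ with $\|f(G)-\mathbf 1_\cC\|_2^2\le\ell/8$ whenever there is one, and let $s$ be the probability that there is one. Take $G'$ as in (i). Given the $k$-sets that are not resampled and their states, $G$ and $G'$ are independent and identically distributed. So both have such a solution with probability at least $s^2$.

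Resampling multiplies the degree-$d$ part of the orthogonal expansion of $f$ by $(1-\varepsilon)^d$. Hence
\[
\mathbb E\|f(G)-f(G')\|_2^2\le2\varepsilon\,\frac n{\log^3n}\,Mn=\frac{2Mn}{\log n}=o(\ell).
\]
So a.a.s.\ $\|f(G)-f(G')\|_2^2\le\ell/8$. If in addition both solutions exist, the triangle inequality shows that their symmetric difference has at most $9\ell/8$ edges. Then $|\cA(G)\setminus\cA(G')|\le\ell$, and (i) gives $s^2=o(1)$.

\smallskip
(iii) Put $q_0=e^{-\ell/(5D)}$, and let $\mathcal B$ be the event that some set $\cU$ violates the conclusion. Given $G\in\mathcal B$, fix such a set $\cU$ and draw independent copies $G_1',\dots,G_m'$ of $G^{(k)}(n,p)$ in turn.

With conditional probability more than $q_0$, there is a solution $\cC_i$ for $\cU\cup G_i'$ with between $\ell$ and $2\ell$ edges outside $\cU$. The conditional probability that $G_i'$ contains at least $\ell/4$ edges of $E_{i-1}$ is at most
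\[
(4emDnp/\ell)^{\ell/4}\le n^{-\sigma\ell/5}\le q_0/2 .
\]
So with probability at least $(q_0/2)^m$, the first event holds and the second fails for every $i$. Since $kD|A|\le\ell/4$, we then have $e_i\ge\ell/2$. Also $e_i\le2\ell+u_i$, where $u_i=|\cU\cap(E_i\setminus E_{i-1})|$ and $\sum_iu_i\le Mn$. If $e_i>3\ell$, then $e_i\le3u_i$. So the cycles form a ladder. Lemma~\ref{gap}, applied to $G_i=G\cup G_i'$, gives
\[
\mathbb P(\mathcal B)\le(2/q_0)^me^{-m\ell/(4D)}=o(1).\qedhere
\]
\end{proof}

\begin{remark}\label{rem}
Part (iii) is sharp up to the constant. Let $r\ge3$, $\alpha\le1/\log n$ and $np^D=C\Lambda$ with $C$ large. We interrupt the algorithm of Theorem~\ref{main}, let $\cU$ be the $O(n)$ edges selected so far, including those of the absorbers, and continue with copies split from $G'$.

In Case 1, we first join all paths into one path with its tails in $R$, and interrupt there. We then extend this path inside $R$, as in the proof of Lemma~\ref{cov}(i), until it has gained $(3/2+o(1))\ell$ edges, and close it. The new edges lie inside $R$ and contain a previously unused vertex, so they are not in $\cU$.

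In Case 2, the proof of Lemma~\ref{cov}(i) leaves more than $\ell$ vertices uncovered. We interrupt the proof of Lemma~\ref{cov}(iii) when $|W'|$ first drops below $3\ell/(2D)$. The $D|W'|$ back edges of these vertices in the final cycle lie outside $\cU$. Every other edge outside $\cU$ meets $R\cup S$, and there are $O(\alpha n)=o(\ell)$ such edges.

In both cases we a.a.s.\ obtain a solution with between $\ell$ and $2\ell$ edges outside $\cU$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ABKP} P.~Allen, J.~B\"ottcher, Y.~Kohayakawa and Y.~Person, \emph{Tight Hamilton cycles in random hypergraphs}, Random Structures Algorithms 46 (2015), 446--465.
\bibitem{AKPP} P.~Allen, C.~Koch, O.~Parczyk and Y.~Person, \emph{Finding tight Hamilton cycles in random hypergraphs faster}, Combin. Probab. Comput. 30 (2021), 239--257.
\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick, \emph{Color-coding}, J. ACM 42 (1995), 844--856.
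\bibitem{BHKM} W.~Bedenknecht, J.~Han, Y.~Kohayakawa and G.~O.~Mota, \emph{Powers of tight Hamilton cycles in randomly perturbed hypergraphs}, Random Structures Algorithms 55 (2019), 795--807.
\bibitem{BFM} T.~Bohman, A.~Frieze and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms 22 (2003), 33--42.
\bibitem{BFF} B.~Bollob\'as, T.~I.~Fenner and A.~M.~Frieze, \emph{An algorithm for finding Hamilton paths and cycles in random graphs}, Combinatorica 7 (1987), 327--341.
\bibitem{BMPP} J.~B\"ottcher, R.~Montgomery, O.~Parczyk and Y.~Person, \emph{Embedding spanning bounded degree graphs in randomly perturbed graphs}, Mathematika 66 (2020), 422--447.
\bibitem{CHS} Y.~Chang, J.~Han and L.~Sun, \emph{The threshold for powers of tight Hamilton cycles in random hypergraphs}, arXiv:2310.18980.
\bibitem{CHT} Y.~Chang, J.~Han and L.~Thoma, \emph{On powers of tight Hamilton cycles in randomly perturbed hypergraphs}, arXiv:2007.11775.
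\bibitem{Dirac} G.~A.~Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) 2 (1952), 69--81.
\bibitem{DF} A.~Dudek and A.~Frieze, \emph{Tight Hamilton cycles in random uniform hypergraphs}, Random Structures Algorithms 42 (2013), 374--385.
\bibitem{Frieze} A.~Frieze, \emph{Hamilton cycles in random graphs: a bibliography}, arXiv:1901.07139.
\bibitem{GJW} D.~Gamarnik, A.~Jagannath and A.~S.~Wein, \emph{Hardness of random optimization problems for Boolean circuits, low-degree polynomials, and Langevin dynamics}, arXiv:2004.12063.
\bibitem{GS} D.~Gamarnik and M.~Sudan, \emph{Limits of local algorithms over sparse random graphs}, Ann. Probab. 45 (2017), 2353--2376.
\bibitem{HMT} J.~Han, P.~Morris and A.~Treglown, \emph{Tilings in randomly perturbed graphs: bridging the gap between Hajnal--Szemer\'edi and Johansson--Kahn--Vu}, Random Structures Algorithms 58 (2021), 480--516.
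\bibitem{HS} B.~Huang and M.~Sellke, \emph{Strong low degree hardness for stable local optima in spin glasses}, arXiv:2501.06427.
\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley-Interscience, New York, 2000.
\bibitem{KNP} J.~Kahn, B.~Narayanan and J.~Park, \emph{The threshold for the square of a Hamilton cycle}, Proc. Amer. Math. Soc. 149 (2021), 3201--3208.
\bibitem{Karp} R.~M.~Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of Computer Computations, Plenum, 1972, 85--103.
\bibitem{KO} D.~K\"uhn and D.~Osthus, \emph{On P\'osa's conjecture for random graphs}, SIAM J. Discrete Math. 26 (2012), 1440--1457.
\bibitem{LS} S.~Li and T.~Schramm, \emph{Some easy optimization problems have the overlap-gap property}, arXiv:2411.01836.
\bibitem{MY} G.~Ma and Z.~Yan, \emph{Sharp threshold for Hamilton cycles in randomly perturbed sparse graphs}, arXiv:2605.29553.
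\bibitem{NS} R.~Nenadov and N.~\v{S}kori\'c, \emph{Powers of Hamilton cycles in random graphs and tight Hamilton cycles in random hypergraphs}, Random Structures Algorithms 54 (2019), 187--208.
\bibitem{PP} O.~Parczyk and Y.~Person, \emph{Spanning structures and universality in sparse hypergraphs}, Random Structures Algorithms 49 (2016), 819--844.
\bibitem{Riordan} O.~Riordan, \emph{Spanning subgraphs of random graphs}, Combin. Probab. Comput. 9 (2000), 125--148.
\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. 15 (2006), 229--251.
\bibitem{Wein} A.~S.~Wein, \emph{Optimal low-degree hardness of maximum independent set}, Math. Stat. Learn. 4 (2021), 221--251.
\end{thebibliography}

\end{document}
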